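# Second-order sharp constants in the nonlocal Hardy and Stein–Weiss inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroz and Van Schaftingen found the best constant and a remainder identity for a nonlocal Hardy inequality in $\dot H^{s/2}$, $0\le s\le2$. We determine the next order of this inequality, for every admissible order of differentiation and every $1<p<\infty$. The deficit controls the distance to the virtual extremals with the optimal exponent $2p$, also at the level of derivatives, and we compute the asymptotically sharp constant. On bounded sets the deficit dominates an infinite series of logarithmic terms with sharp coefficients, and a critical Sobolev term with optimal weight. We also show that $2p$ is the optimal stability exponent for the classical Hardy inequality for all $1<p<N$. This answers a question of Banerjee, Ganguly and Sahu.

## 1. Introduction

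Functions are real valued. Throughout,
$$N\ge1,\quad 1<p<\infty,\quad 0\le\sigma<\frac Np,\quad 0\le\beta<\frac N{p'},\quad \sigma+\beta>0,\quad p^*=\frac{Np}{N-\sigma p}.$$
Let $I_\tau=(-\Delta)^{-\tau/2}$ be the Riesz potential, with $I_0$ the identity. For $\tau<z<N$,
$$I_\tau|x|^{-z}=\Lambda_\tau(z)|x|^{\tau-z},\qquad 
\Lambda_\tau(z)=2^{-\tau}\frac{\Gamma(\frac{N-z}2)\Gamma(\frac{z-\tau}2)}{\Gamma(\frac z2)\Gamma(\frac{N-z+\tau}2)}=\Lambda_\tau(N+\tau-z).\tag{1.1}$$
Define
$$H=\Lambda_\sigma(\tfrac Np),\qquad \mathcal C=H\Lambda_\beta(\tfrac N{p'}),\qquad 
K=\frac2{p'}\Big[(\log\Lambda_\sigma)''(\tfrac Np)+(\log\Lambda_\beta)''(\tfrac N{p'})\Big].$$
For $\varphi\in\dot H^{\sigma,p}:=I_\sigma(L^p(\mathbb R^N))$, write $f=(-\Delta)^{\sigma/2}\varphi$. We study the deficit
$$\mathcal D(\varphi)=\|f\|_p^p-\mathcal C^{-p}\big\|I_\beta(|x|^{-\sigma-\beta}\varphi)\big\|_p^p .$$

For $p=2$, $\sigma=s/2$ and $\beta=\alpha/2$, this is the deficit of the inequality in [MV]:
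$$\mathcal D(\varphi)=\|\varphi\|^2_{\dot H^{s/2}}-\frac1{\mathcal C^{2}}\iint\frac{\varphi(x)}{|x|^{\frac{\alpha+s}2}}I_\alpha(x-y)\frac{\varphi(y)}{|y|^{\frac{\alpha+s}2}}\,dx\,dy .$$
In that case, with $\psi'$ the trigamma function,
$$K=\tfrac14\Big[\psi'(\tfrac{N-s}4)-\psi'(\tfrac{N+s}4)+\psi'(\tfrac{N-\alpha}4)-\psi'(\tfrac{N+\alpha}4)\Big].$$
In general, $\beta=0$ gives the fractional Hardy–Rellich inequality and $\sigma=0$ gives the Stein–Weiss inequality.

### Best previous results

**Leading constant.** Herbst [He] proved that $|x|^{-\sigma}I_\sigma$ has norm $H$ on $L^p$. With duality, this gives $\mathcal D\ge0$. For $p=2$ and $0\le s\le2$, Moroz and Van Schaftingen [MV] proved the sharpness of $\mathcal C$ through an exact formula for $\mathcal D$, extending [FLS]. Ground-state representations for the Gagliardo seminorm, which is a different energy when $p\ne2$, are in [FS, DK].

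**Stability.** For the classical Hardy inequality, Cianchi and Ferone [CF] bounded the deficit below by the power $2p^*$ of a weak-$L^{p^*}$ distance. Banerjee, Ganguly and Sahu [BGS] obtained the power $\max\{4,2p\}$ and left its optimality as an open problem. They also treated Gagliardo seminorms. In our family this covers $p=2$, $\beta=0$, $0<\sigma\le1$, with unspecified constants. For $p=2$, $\beta=0$, $\sigma<1$, the trigamma expression above appears in their Emden–Fowler analysis.

**Logarithmic remainders.** For the classical Hardy inequality, the sharp series and the Sobolev remainder are due to [FT] for $p=2$ and to [BFT, GP] for general $p$. For higher integer orders see [TZ, Ba, BT]. For $p=2$, $\beta=0$ and $0<\sigma<1$, Tzirakis [Tz1] obtained the first Sobolev remainder. In that case the first logarithmic term is known with an unspecified constant (see [DI, Proposition 3.1]). Series for trace inequalities on a half-space are in [Tz2].

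### Results

With $u^*$ the decreasing rearrangement, we use the Lorentz quasi-norms
$$\|u\|_{q,\infty}=\sup_{z>0}z^{1/q}u^*(z),\qquad \|u\|_{q,p}^p=\int_0^\infty \big(z^{1/q}u^*(z)\big)^p\,\frac{dz}z.$$
For $\varphi\neq0$, let $\delta=\mathcal D(\varphi)/\|f\|_p^p$ and
$$d_0=\inf_{a\in\mathbb R}\frac{\|\varphi-a|x|^{\sigma-N/p}\|_{p^*,\infty}}{\|\varphi\|_{p^*,p}},\qquad 
d_1=\inf_{a\in\mathbb R}\frac{\|f-a|x|^{-N/p}\|_{p,\infty}}{\|f\|_p}.$$
Thus $d_0$ is the Cianchi–Ferone distance, and $d_1$ is its analogue for derivatives of order $\sigma$.

**Theorem 1.** Let $d$ be $d_0$ or $d_1$. There is $c=c(N,p,\sigma,\beta)>0$ such that $\delta\ge c\,d^{2p}$ for all nonzero $\varphi\in\dot H^{\sigma,p}$. Moreover,
$$\lim_{\varepsilon\to0}\ \inf\Big\{\frac{\delta(\varphi)}{d(\varphi)^{2p}}:\ 0<d(\varphi)\le\varepsilon\Big\}=4N^2K .\tag{1.2}$$
In particular, the exponent $2p$ cannot be lowered.

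For $t\ge1$ put $\ell_1(t)=t$, $\ell_{j+1}=1+\log\ell_j$, $Y_0=1$ and $Y_j=(\ell_1\cdots\ell_j)^{-1}$. In integrals over $\mathbb R^N$, these functions are evaluated at $t=\log(1/|x|)$.

**Theorem 2.** There are $r_0\in(0,e^{-2})$ and $c>0$, depending only on $N,p,\sigma,\beta$, such that for every $m\ge0$ and every $\varphi\in\dot H^{\sigma,p}$ vanishing outside $B_{r_0}$,
$$\mathcal D(\varphi)\ge\frac{K}{4H^p}\sum_{j=1}^m\int Y_j^2\,\frac{|\varphi|^p}{|x|^{\sigma p}}\,dx+c\Big(\int Y_{m+1}^{1+p^*/p}\,|\varphi|^{p^*}dx\Big)^{p/p^*}.\tag{1.3}$$
In particular, $\mathcal D$ dominates the whole infinite series. The inequality is sharp on every smaller ball centred at $0$, in the following two senses.

1. For $m\ge1$, the coefficient of the $m$-th term cannot be increased, even if $c=0$.
2. For no $c>0$ can the last weight be multiplied by a positive function tending to $\infty$ as $x\to0$.

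By scaling, Theorem 2 applies to every bounded set.

**Theorem 3.** Let $1<p<N$. For nonzero $\varphi\in\dot W^{1,p}(\mathbb R^N)$, let $d_0$ be as above with $\sigma=1$, and put
$$\delta=1-\Big(\frac{N-p}p\Big)^p\frac{\|\varphi/|x|\|_p^p}{\|\nabla\varphi\|_p^p},\qquad d_1=\inf_{a}\frac{\|\nabla(\varphi-a|x|^{1-N/p})\|_{p,\infty}}{\|\nabla\varphi\|_p}.$$
Then the conclusions of Theorem 1 hold, with the limit (1.2) equal to $8p(p-1)N^2/(N-p)^2$.

So the exponent in [BGS] is optimal for $p\ge2$. For $1<p<2$ it is not: the optimal exponent $2p$ is smaller than both $4$ and $2p^*$.

To my knowledge, the limit (1.2), the estimates for $d_1$ and the optimality of $2p$ are new in every case. The sharp coefficients in (1.3) are new whenever $\beta>0$ or $\sigma\notin\mathbb N$, even for $p=2$ and $m=1$. In the local cases they agree with the known values. For example, $K/(4H^2)=1/4$ for $p=2$, $\sigma=1$, $\beta=0$. We do not determine the best $c$ or $r_0$.

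The proofs use ground-state substitutions, as in [FLS, FS, MV], with the logarithmic profiles of [FT] and with Bregman divergences as in [BJLP, DK]. The main point is that, after normalisation, the operator in $\mathcal D$ is one step of a random walk in $\log|x|$. Both sharp constants come from the variance of that step.

## 2. A family of ground-state identities

Constants $c,C$, and those implicit in $\simeq$, depend only on $N,p,\sigma,\beta$ unless otherwise indicated.

For scalars or vectors, put $u^{\langle a\rangle}=|u|^{a-1}u$ and
$$B(u,v)=|u|^p-|v|^p-p\,v^{\langle p-1\rangle}\cdot(u-v).$$
By homogeneity, compactness and Taylor's formula near $u=v\neq0$,
$$B(u,v)\simeq|u^{\langle p/2\rangle}-v^{\langle p/2\rangle}|^2\simeq(|u|+|v|)^{p-2}|u-v|^2.\tag{2.1}$$
For scalars, the ratio of the first two quantities tends to $2/p'$ as $u\to v\ne0$. For a random variable $X$ with finite $p$-th moment,
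$$\mathbb E\,B(X,v)=\mathbb E|X|^p-|\mathbb EX|^p+B(\mathbb EX,v).\tag{2.2}$$

Let $\omega=|S^{N-1}|$, $d\mu=dx/(\omega|x|^N)$ and $t=-\log|x|$. Radial functions are identified with functions of $t$, so that $\int u\,d\mu=\int u\,dt$. The shells $\Omega_j=\{j\le t<j+1\}$ have $\mu$-measure $1$.

Let $P_1,P_2$ be the operators whose kernels with respect to $\mu$ are
$$P_1(x,y)=\frac{\omega\,|x|^{\frac Np-\sigma}I_\sigma(x-y)|y|^{\frac N{p'}}}{H},\qquad 
P_2(x,y)=\frac{\omega\,|x|^{\frac Np}I_\beta(x-y)|y|^{\frac N{p'}-\beta}}{\Lambda_\beta(N/p')}.$$
They are the identity when $\sigma=0$, respectively $\beta=0$. Put
$$P=P_2P_1,\qquad F=|x|^{N/p}f,\qquad V=P_1F=H^{-1}|x|^{N/p-\sigma}\varphi,\qquad G=F^{\langle p/2\rangle}.$$
Then
$$M:=\int|F|^pd\mu=\frac{\|f\|_p^p}\omega,\qquad D:=\int|F|^pd\mu-\int|PF|^pd\mu=\frac{\mathcal D(\varphi)}\omega,\qquad\delta=\frac DM.$$

By (1.1), $P_i1=1$. The kernels are invariant under rotations and dilations. Hence there are random variables $\xi_1,\xi_2$, which we take independent, such that for radial $u$
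$$P_iu(t)=\mathbb E\,u(t+\xi_i),\qquad P_i^*u(t)=\mathbb E\,u(t-\xi_i).$$
In particular $P_i^*1=1$, so each $P_i$ is a contraction on $L^p(\mu)$. By (1.1) again, for small $|z|$,
$$\mathbb Ee^{z\xi_1}=\frac{\Lambda_\sigma(N/p+z)}{\Lambda_\sigma(N/p)},\qquad \mathbb Ee^{z\xi_2}=\frac{\Lambda_\beta(N/p'-z)}{\Lambda_\beta(N/p')}.$$
Therefore, with $\xi=\xi_1+\xi_2$,
$$K=\frac2{p'}\operatorname{Var}\xi>0.\tag{2.3}$$

Write $\bar\xi=\mathbb E\xi$. Fix $a_0>0$ with $\mathbb Ee^{2a_0(|\xi_1|+|\xi_2|)}<\infty$, and let $\varepsilon_0=a_0/(2p+14)$. Call a positive $g\in C^3(\mathbb R)$ *admissible* if $b:=g'/g$ satisfies $|b|\le\varepsilon_0$. For such $g$, put
$$h=g^{2/p},\qquad h_1=P_1h,\qquad h_2=Ph,\qquad k=P_2^*(h_2^{p-1}),\qquad \rho=\rho_g=h^{1-p}P_1^*k .$$
The exponential moment gives $h_1\simeq h_2\simeq h$, $k\simeq h^{p-1}$ and $\rho\simeq1$. Define $R=\int\rho|F|^pd\mu-\int|PF|^pd\mu$, so that
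$$D=\int(1-\rho)|F|^p\,d\mu+R.\tag{2.4}$$

**Lemma 4.** Let $g$ be admissible and $F\in L^p(\mu)$.

(a) $R=R_1+R_2\ge0$, where
$$R_1=\iint k(x)P_1(x,y)h(y)\,B\Big(\frac Fh(y),\frac V{h_1}(x)\Big)d\mu(y)\,d\mu(x),$$
$$R_2=\iint h_2^{p-1}(x)P_2(x,y)h_1(y)\,B\Big(\frac V{h_1}(y),\frac{PF}{h_2}(x)\Big)d\mu(y)\,d\mu(x).$$
Here $R_i=0$ if $P_i$ is the identity.

(b) There is $w\in H^1_{\rm loc}(\mathbb R)$ with
$$\int g^2w'^2\,dt+\int|G-gw|^2\,d\mu\le CR.$$
If $V=0$ on $\{t<T+1\}$ for an integer $T$, then $w=0$ on $(-\infty,T]$.

(c) If $F$ is radial, then for every measurable function $v$,
$$0\le R\le\int h_2^{p-1}(t)\ \mathbb E\Big[h(t+\xi)\,B\Big(\frac Fh(t+\xi),v(t)\Big)\Big]dt.$$

*Proof.* (a) Apply (2.2) to the probability measure $P_1(x,y)h(y)\,d\mu(y)/h_1(x)$, under which $F/h$ has mean $(V/h_1)(x)$. Do the same for $P_2$. This gives
$$R_1=\int\rho|F|^p d\mu-\int kh_1^{1-p}|V|^pd\mu,\qquad R_2=\int kh_1^{1-p}|V|^pd\mu-\int|PF|^pd\mu,$$
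and all these integrals are finite.

(c) The same computation for $P$ in one step shows that the right side equals $R$ when $v=PF/h_2$. By (2.2), this choice of $v$ minimises it.

(b) Suppose first that $\sigma>0$. On $\Omega_j\times(\Omega_j\cup\Omega_{j+1})$ we have $P_1(x,y)\ge c$ and $k(x)h(y)\simeq g(j)^2$. Let $w_j=\int_{\Omega_j}(V/h_1)^{\langle p/2\rangle}d\mu$. Use (2.1) in $R_1$, and then Jensen's inequality in $x$, to get
$$\sum_j g(j)^2\int_{\Omega_j\cup\Omega_{j+1}}|G/g-w_j|^2d\mu\le CR.\tag{2.5}$$

If $\sigma=0$, the same argument applied to $R_2$ gives (2.5) with some other constants in place of the $w_j$. At the cost of enlarging $C$, these can be replaced by the means of $G/g$ over $\Omega_j$. Since $V=F$ and $h_1=h$, those means are the $w_j$ defined above.

In both cases, comparing consecutive terms of (2.5) on $\Omega_{j+1}$ gives $\sum g(j)^2|w_{j+1}-w_j|^2\le CR$. The piecewise affine function with $w(j)=w_j$ has the required properties. ∎

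For $g=1$ we have $\rho=1$, and (a) becomes an exact remainder formula for all orders and all $p$:
$$\mathcal D(\varphi)=\frac1H\iint\frac{I_\sigma(x-y)B(F(y),V(x))}{|x|^{N/p'+\sigma}|y|^{N/p}}dx\,dy+\frac H{\mathcal C}\iint\frac{I_\beta(x-y)B(V(y),PF(x))}{|x|^{N/p'}|y|^{N/p+\beta}}dx\,dy .$$
By (b), $D=0$ forces $G$ to be constant, hence zero. So $D>0$ for $\varphi\ne0$.

**Lemma 5.** Let $g$ be admissible, $t\in\mathbb R$ and $0<\varepsilon\le1$. Suppose that
$$|b^{(i)}(t+\tau)|\le A\,\varepsilon^{i+1}(1+|\tau|)^3\qquad(\tau\in\mathbb R,\ i=0,1,2).$$
Then $|\rho(t)-1-K(b'+b^2)(t)|\le C_A\,\varepsilon^3$.

*Proof.* We may assume $t=0$ and $h(0)=1$. Write $O_\kappa$ for terms bounded by $C_A\varepsilon^3(1+|\tau|)^Ce^{\kappa|\tau|}$. Put
$$\alpha_1=h'(0)=\tfrac2pb(0),\qquad \alpha_2=h''(0)=\tfrac2pb'(0)+\tfrac4{p^2}b(0)^2.$$
Since $h'''(\tau)=O_{2\varepsilon_0}$, we have $h(\tau)=1+\alpha_1\tau+\frac12\alpha_2\tau^2+O_{2\varepsilon_0}$. With $\nu=\operatorname{Var}\xi$, it follows that
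$$h_2(\tau)=1+\alpha_1(\tau+\bar\xi)+\tfrac12\alpha_2\big((\tau+\bar\xi)^2+\nu\big)+O_{2\varepsilon_0}.$$
Also $h_2(\tau)^{\pm1}\le Ce^{2\varepsilon_0|\tau|}$. The second-order Taylor remainder of $y^{p-1}$ at $y=1$ is at most $C|y-1|^3\max(1,y^{p-4})$. Hence
$$h_2(\tau)^{p-1}=1+(p-1)\Big[\alpha_1(\tau+\bar\xi)+\tfrac12\alpha_2\big((\tau+\bar\xi)^2+\nu\big)+\tfrac{p-2}2\alpha_1^2(\tau+\bar\xi)^2\Big]+O_{a_0}.$$
Set $\tau=-\xi$ and take expectations:
$$\rho(0)=1+(p-1)\,\nu\,\big(\alpha_2+\tfrac{p-2}2\alpha_1^2\big)+O(\varepsilon^3).$$
Finally, $\alpha_2+\frac{p-2}2\alpha_1^2=\frac2p(b'+b^2)(0)$, and (2.3) concludes the proof. ∎

Lemmas 4(c) and 5 use only that $P$ acts on functions of $t$ by $u\mapsto\mathbb Eu(\cdot+\xi)$, where $\xi$ has an exponential moment and $K$ is given by (2.3). The same is true of Lemma 6 below.

## 3. Proof of Theorem 1

### 3.1. A sharp amplitude bound

**Lemma 6.** Let $G\in L^2(\mu)$, $w\in H^1(\mathbb R)$ and $D,M>0$ satisfy
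$$\int G^2d\mu\le M,\qquad \int w'^2dt+\int|G-w|^2d\mu\le CD,\qquad \int(1-\rho_g)G^2d\mu\le D$$
for all admissible $g$. Let $A_\pm=\sup(\pm w)\geq 0$. Then, uniformly as $D/M\to0$,
$$A_+^2+A_-^2\le(1+o(1))\sqrt{DM/K}.$$

*Proof.* Put $\lambda=\sqrt{D/(KM)}$ and $u(\tau)=(\lambda M)^{-1/2}w(\tau/\lambda)$. For $\lambda\le1$ we have $\|u\|_{H^1}\le C$.

Fix $\eta>0$ and an even mollifier $\chi_\eta\ge0$ supported in $[-\eta,\eta]$. For measurable $\vartheta_0$ with $|\vartheta_0|\le1$, put $\vartheta=\chi_\eta*\vartheta_0$. Choose $g$ with $b(t)=\lambda\vartheta(\lambda t)$; it is admissible for small $\lambda$. Lemma 5 gives
$$1-\rho_g(t)\ge-K\lambda^2\big(\vartheta'(\lambda t)+1\big)-C_\eta\lambda^3 .$$
Since $D=K\lambda^2M$, the third hypothesis yields
$$-\int\vartheta'(\lambda t)\,G^2d\mu\le(2+C_\eta\lambda)M.$$
We may replace $G^2$ by $w^2$ here, because $\int|G^2-w^2|\,d\mu\le C\lambda M$. Thus $-\int\vartheta'u^2\,d\tau\le2+C_\eta\lambda$. Taking the supremum over $\vartheta_0$ shows that $\chi_\eta*u^2$ has total variation at most $2+C_\eta\lambda$.

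The $H^1$ bound gives $\|\chi_\eta*u^2-u^2\|_\infty\le C\sqrt\eta$. The function $u$ tends to $0$ at $\pm\infty$. If it changes sign, it also vanishes between a maximum point and a minimum point. Therefore
$$\frac{2(A_+^2+A_-^2)}{\lambda M}\le2+C_\eta\lambda+C\sqrt\eta .$$
Let $\lambda\to0$ and then $\eta\to0$. ∎

### 3.2. The lower bound

We need two facts about Lorentz quasi-norms. First, $\||x|^{-N/q}\|_{q,\infty}=(\omega/N)^{1/q}$, and the inequality $(u_1+u_2)^*(z)\le u_1^*(\theta z)+u_2^*((1-\theta)z)$ gives
$$\|u_1+u_2\|_{q,\infty}\le(1+\eta)\|u_1\|_{q,\infty}+C_\eta\|u_2\|_{q,\infty}.\tag{3.1}$$
Second,
$$(1-\delta)NM\le H^{-p}(\omega/N)^{-p/p^*}\|\varphi\|_{p^*,p}^p\le NM.\tag{3.2}$$

To see (3.2), note that the middle term equals $NH^{-p}\int|x|^{N-\sigma p}(\varphi^\star)^pd\mu$, where $\star$ denotes symmetric decreasing rearrangement. By the Hardy–Littlewood inequality this is at least $N\int|V|^pd\mu\ge N(M-D)$. For the upper bound, Riesz's rearrangement inequality gives $\int_0^z\varphi^*\le\int_0^z(I_\sigma f^\star)^*$ for all $z$. Since $p\le p^*$, the functional $\|\cdot\|_{p^*,p}$ is a rearrangement-invariant norm, so we may replace $f$ by $f^\star$. Then $\varphi=\varphi^\star$, and the bound holds because $P_1$ is a contraction.

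Now take $w$ from Lemma 4(b) with $g=1$. By (2.4) and Lemma 4(a), Lemma 6 applies. Let $a$ and $r$ be the centre and half-length of the interval $[-A_-^{2/p},A_+^{2/p}]$. Then $|a|\le r$ and $|w^{\langle2/p\rangle}-a|\le r$. By convexity, as $\delta\to0$,
$$\frac{r^p}{NM}\le\frac{A_+^2+A_-^2}{2NM}\le(1+o(1))\frac{\sqrt\delta}{2N\sqrt K}.\tag{3.3}$$

Fix $\eta\in(0,1)$ and let $S=\{|F-a|>(1+\eta)r\}$. On $S$,
$$|F-w^{\langle2/p\rangle}|\ge\eta r\ge\tfrac\eta2|w|^{2/p}.$$
So (2.1) gives $|F|^p\le C_\eta|G-w|^2$ on $S$, and hence
$$\int_S|F|^pd\mu\le C_\eta D.\tag{3.4}$$
Moreover, $|F1_{S^c}-a|\le(1+\eta)r$ everywhere. Taking $f_2=f1_S$, we obtain
$$f-a|x|^{-N/p}=f_1+f_2,\qquad|f_1|\le(1+\eta)r|x|^{-N/p},\qquad\|f_2\|_p^p\le C_\eta D.$$
By (1.1) and the Hardy–Littlewood–Sobolev inequality,
$$|I_\sigma f_1|\le(1+\eta)rH|x|^{-N/p^*},\qquad \|I_\sigma f_2\|_{p^*}^p\le C_\eta D.$$
For $\delta\le1/2$, (3.1) and (3.2) now give, for both distances,
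$$d\le(1+\eta)^2\Big(\frac{r^p}{(1-\delta)NM}\Big)^{1/p}+C_\eta\delta^{1/p}.$$
Insert (3.3). Since $\delta^{1/p}=o(\delta^{1/(2p)})$ and $\eta$ is arbitrary,
$$d^{2p}\le(1+o(1))\frac{\delta}{4N^2K}\qquad\text{uniformly as }\delta\to0.\tag{3.5}$$

Taking $a=0$ in the definitions shows that $d\le C$ always. So (3.5) implies $\delta\ge cd^{2p}$ for all $\varphi$. It also gives "$\ge$" in (1.2), because $\delta\to0$ whenever $d\to0$ with $\delta/d^{2p}$ bounded.

### 3.3. Sharpness

Let $u$ be Lipschitz and compactly supported, with $\max u=1$ and $\min u=-1$. Put $\Phi=u^{\langle2/p\rangle}$ and $F(t)=\Phi(\lambda t)$, and let $\lambda\to0$. Then $M=\|u\|_2^2/\lambda$.

Lemma 4(c) with $g=1$ and $v(t)=F(t+\bar\xi)$ gives
$$D\le\lambda^{-1}\,\mathbb E\,J\big(\lambda(\xi-\bar\xi)\big),\qquad J(z):=\int B(\Phi(\tau+z),\Phi(\tau))\,d\tau .$$
By (2.1), $J(z)\le Cz^2\|u'\|_2^2$. Also $J(z)/z^2\to\frac2{p'}\|u'\|_2^2$ as $z\to0$. This follows by dominated convergence, using the limit stated after (2.1) where $u\neq0$, and the fact that $u'=0$ a.e. on $\{u=0\}$. Hence
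$$\delta\le(1+o(1))\,K\lambda^2\,\|u'\|_2^2/\|u\|_2^2 .$$
In particular $d\to0$, by (3.5).

Since $\Phi$ is bounded and uniformly continuous, $\|V-F\|_\infty\to0$. Given $\eta>0$, there is therefore $l>0$ with the following property for small $\lambda$. For every $a\in\mathbb R$, both $|F-a|$ and $|V-a|$ exceed $1-\eta$ on some $t$-interval of length $l/\lambda$. This interval lies near the maximum of $F$ if $a\le0$, and near its minimum if $a>0$.

It corresponds to an annulus filling the fraction $1-e^{-Nl/\lambda}$ of its outer ball. Testing the weak norms on this annulus, and using the upper bound in (3.2), gives $d^p\ge(1-o(1))/(NM)$ for both distances. Thus
$$\limsup_{\lambda\to0}\ \delta/d^{2p}\le N^2K\,\|u\|_2^2\,\|u'\|_2^2 .$$
Take $u(\tau)=u_L(\tau-L)-u_L(\tau+L)$, where $u_L=(e^{-|\tau|}-e^{-L})_+/(1-e^{-L})$. As $L\to\infty$, both $\|u\|_2^2$ and $\|u'\|_2^2$ tend to $2$. This proves (1.2). ∎

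## 4. Proof of Theorem 3

The quantities $\delta,d_0,d_1$ are continuous on $\dot W^{1,p}\setminus\{0\}$, by (3.1) and the embedding $\dot W^{1,p}\subset L^{p^*,p}$. So for the lower bound we may take $\varphi\in C_c^\infty(\mathbb R^N\setminus\{0\})$.

Put $\gamma=N/p-1$, $H=1/\gamma$, $\hat x=x/|x|$ and
$$V=\gamma|x|^\gamma\varphi,\qquad \mathbf F=-|x|^{N/p}\nabla\varphi=V\hat x-\gamma^{-1}|x|\nabla V,\qquad F=\mathbf F\cdot\hat x=V+\gamma^{-1}\partial_tV .$$
Let $M=\int|\mathbf F|^pd\mu$ and $D=M-\int|V|^pd\mu$, so that $\delta=D/M$.

On each ray, $V(t)=\mathbb EF(t+\xi)$, where $-\xi$ is exponentially distributed with rate $\gamma$. Formula (2.3) gives $K=2/(p'\gamma^2)$, so $4N^2K$ is the constant in the theorem. Since $|\mathbf F|\ge|F|$, Lemma 4(c) on each ray gives $\int(1-\rho_g)|F|^pd\mu\le D$ for all admissible $g$.

Since $\int\partial_t|V|^p\,d\mu=0$,
$$D=\int B(\mathbf F,V\hat x)\,d\mu\ge\int B(F,V)\,d\mu.\tag{4.1}$$

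We claim that, with $V_j$ the mean of $V$ on the annulus $\mathcal A=\Omega_j\cup\Omega_{j+1}$,
$$\int_{\mathcal A}|V^{\langle p/2\rangle}-V_j^{\langle p/2\rangle}|^2d\mu\le C\int_{\mathcal A}B(\mathbf F,V\hat x)\,d\mu.\tag{4.2}$$
By scaling, take $j=0$. Following [DE], consider
$$\Psi(z)=\int_0^z(|V_0|+y)^{p-2}y\,dy\simeq(|V_0|+z)^{p-2}z^2.$$
This function is convex, and doubling uniformly in $V_0$. As $N\ge2$, the annulus is a smooth connected domain, so
$$|V(x)-V_0|\le C\int_{\mathcal A}|\nabla V(y)|\,|x-y|^{1-N}dy.$$
Jensen's inequality then gives
$$\int_{\mathcal A}\Psi(|V-V_0|)\,d\mu\le C_1\int_{\mathcal A}\Psi(|\nabla V|)\,d\mu,\qquad C_1\geq1.$$

By convexity, the set where $|\nabla V|\le|V-V_0|/(2C_1)$ contributes to the right side at most half of the left side, and can be absorbed. On the complementary set,
$$|V_0|+|\nabla V|\simeq|V|+|\nabla V|\simeq|V|+|\mathbf F|,$$
so $\Psi(|\nabla V|)\le CB(\mathbf F,V\hat x)$ there. By (2.1), $\Psi(|V-V_0|)$ is comparable to the left integrand of (4.2). This proves the claim.

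Let $w$ be piecewise affine with $w(j)=V_j^{\langle p/2\rangle}$. As in Lemma 4(b), the bounds (4.1), (4.2) and (2.1) give
$$\int w'^2dt+\int\Big(|V^{\langle p/2\rangle}-w|^2+|F^{\langle p/2\rangle}-w|^2+|\mathbf F^{\langle p/2\rangle}-w\hat x|^2\Big)d\mu\le CD.$$
So Lemma 6 applies with $G=F^{\langle p/2\rangle}$, and (3.3) holds. The argument of §3.2, with $\mathbf F$, $a\hat x$, $w\hat x$ in place of $F$, $a$, $w$, proves (3.5) for $d_1$.

For $d_0$, let $S=\{|V-a|>(1+\eta)r\}$. As in (3.4), $\int_S|V|^pd\mu\le C_\eta D$. By (4.1) and (2.1), also $\int_S|\mathbf F|^pd\mu\le C_\eta D$. Let $\widetilde V$ be the truncation of $V$ to the interval $[a-(1+\eta)r,\,a+(1+\eta)r]$, which contains $0$. The function $\varphi_2=H|x|^{-\gamma}(V-\widetilde V)$ is Lipschitz with compact support, and
$$|x|^{N/p}|\nabla\varphi_2|\le(|\mathbf F|+|V|)1_S\quad\text{a.e.}$$
Sobolev's inequality gives $\|\varphi_2\|_{p^*}^p\le C_\eta D$. Moreover,
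$$\big|\varphi-\varphi_2-aH|x|^{-\gamma}\big|\le(1+\eta)rH|x|^{-\gamma}.$$
The bounds (3.2) still hold, the upper one now by the Pólya–Szegő and Hardy inequalities. So (3.5) follows for $d_0$ as before.

For sharpness, take $F$ as in §3.3 and $\varphi(x)=\int_{|x|}^\infty z^{-N/p}F(-\log z)\,dz$. Then $\mathbf F=F\hat x$ and $V=\mathbb EF(\cdot+\xi)$, so §3.3 applies unchanged. ∎

## 5. Proof of Theorem 2

### 5.1. The logarithmic ground states

Put $Z_m=\sum_{j=1}^mY_j$ and $Q_m=\sum_{j=1}^mY_j^2$. We have $\ell_{j+1}'=Y_j$ and $Y_j'=-Y_jZ_j$. Consequently
$$2Z_m'+Z_m^2=-Q_m,\qquad Q_m,\ |Z_m'|\le Z_m^2,\qquad|Q_m'|,\ |Z_m''|\le2Z_m^3.\tag{5.1}$$

Using $\log(1+z)\ge2z/(2+z)$ for $z\ge0$, induction gives $\ell_j(2)\ge\frac{j+3}{j+1}$. Hence $Y_j(2)\le\frac6{(j+2)(j+3)}$. For $j\ge2$, $tY_j(t)$ decreases to $0$ as $t\to\infty$. By dominated convergence there is $t_0\ge2$ such that
$$Z_m(t)\le\frac3{2t}\qquad\text{for all }t\ge t_0\text{ and all }m.\tag{5.2}$$

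Let $T\ge2t_0$ be a large integer. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Define
$$b=\tfrac12\chi(t/T)Z_m,\qquad W=\tfrac K4\chi(t/T)Q_m.$$
Let $g$ satisfy $g'/g=b$, normalised so that $g^2=1/Y_m$ on $[T,\infty)$. For large $T$, $g$ is admissible. Until $T$ is fixed, all constants are independent of $m$ and $T$.

Put $\varepsilon(t)=1/\max(t,T)$. Then $\varepsilon(t+\tau)\le\varepsilon(t)(1+|\tau|)$. By (5.1) and (5.2),
$$|b^{(i)}|\le C\varepsilon^{i+1}\quad(i=0,1,2),\qquad W\le C\varepsilon^2,\qquad |W'|\le C\varepsilon^3.$$
In particular $|P_1^*W-W|\le C\varepsilon^3$. On $[T,\infty)$ we have $-K(b'+b^2)=W$. Lemma 5 therefore gives
$$|1-\rho-P_1^*W|\le C\mathcal E,\qquad \mathcal E(t):=\begin{cases}T^{-2},&t<T,\\ t^{-3},&t\ge T.\end{cases}$$
By (2.4), for every $F\in L^p(\mu)$,
$$\Big|D-R-\int W\,P_1(|F|^p)\,d\mu\Big|\le C\int\mathcal E\,G^2d\mu.\tag{5.3}$$

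### 5.2. Absorbing the error

Let $r_0=e^{-T-1}$ and let $\varphi$ vanish outside $B_{r_0}$. The function $w$ of Lemma 4(b) then vanishes on $(-\infty,T]$. By Cauchy–Schwarz, for $t\ge T$,
$$(gw)^2(t)\le CR\int_T^t\frac{g(t)^2}{g(z)^2}\,dz.\tag{5.4}$$
By (5.2) the integrand is at most $(t/z)^{3/2}$, so $(gw)^2\le CR\,t^{3/2}T^{-1/2}$. Hence
$$\int\mathcal EG^2d\mu\le2T^{-2}\int|G-gw|^2d\mu+2\int_T^\infty t^{-3}(gw)^2dt\le\frac{CR}T .$$
Fix $T$, independently of $m$, so that the right side of (5.3) is at most $R/2$. Since $P_1(|F|^p)\ge|V|^p$,
$$D\ge\int W|V|^pd\mu+\tfrac12R.\tag{5.5}$$
On the support of $V$ we have $W=\frac K4Q_m$. So the first term in (5.5), multiplied by $\omega$, is the sum in (1.3).

### 5.3. The Sobolev term

Let $Y(t)=Y_{m+1}(\max(t,T))\le1$. Since $g^{-2}=\ell_{m+1}'$ on $[T,\infty)$, (5.4) gives $Y\cdot(gw)^2\le CR$. The one-dimensional Hardy inequality in the variable $\ell=\ell_{m+1}(t)$ gives
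$$\int Y^2(gw)^2dt=\int\frac{w^2}{\ell^2}\,d\ell\le4\int\Big(\frac{dw}{d\ell}\Big)^2d\ell=4\int g^2w'^2dt\le CR.$$
By (5.2), $Y(t)\le Y(z)(1+|t-z|)^{3/2}$ for all $t,z$.

Put $a_j=\int_{\Omega_j}|F|^pd\mu$. These estimates and Lemma 4(b) yield
$$\sup_jY(j)a_j\le CR,\qquad \sum_jY(j)^2a_j\le CR.$$
With $\theta=p^*/p\ge1$, it follows that
$$\sum_jY(j)^{1+\theta}a_j^\theta\le CR^\theta.\tag{5.6}$$

Next we claim that
$$\int_{\Omega_j}|V|^{p^*}d\mu\le C\sum_ie^{-c|i-j|}a_i^\theta .$$
This is trivial for $\sigma=0$. For $\sigma>0$, write $V=\sum_iP_1(F1_{\Omega_i})$. For $|i-j|\le1$, use the Hardy–Littlewood–Sobolev inequality. For $|i-j|\ge2$, use the bound $P_1(x,y)\le Ce^{-c|i-j|}$ on $\Omega_j\times\Omega_i$. Together these give
$$\|V\|_{L^{p^*}(\Omega_j,\mu)}\le C\sum_ie^{-c|i-j|}a_i^{1/p},$$
and Hölder's inequality proves the claim.

Multiply the claim by $Y(j)^{1+\theta}$ and sum over $j$. The polynomial bound on $Y(j)/Y(i)$ and (5.6) give
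$$\int Y^{1+\theta}|V|^{p^*}d\mu\le CR^\theta.$$
Since $|\varphi|^{p^*}dx=\omega H^{p^*}|V|^{p^*}d\mu$, this and (5.5) prove (1.3).

### 5.4. Sharpness

Fix $m$ and a ball $B_{r_1}\subset B_{r_0}$. Constants may now depend on both.

**Test functions.** Choose $u\in C_c^\infty((1,4))$ with $0\le u\le1$ and $u=1$ near $[2,3]$. For large $L$, put
$$w=L^{1/2}u(\ell_{m+1}/L),\qquad G=gw,\qquad F=G^{2/p}.$$
These functions are supported in $[t_1,t_2]$, where $\ell_{m+1}(t_1)=L$ and $\ell_{m+1}(t_2)=4L$. Using (5.2), we have uniformly in $L$
$$\int g^2w'^2dt=\int u'^2,\qquad G^2\le \frac1{Y_{m+1}}\le Ct^{3/2}\ \text{ on }[t_1,t_2],\qquad|G'|\le C.$$
In particular $\int\mathcal EG^2d\mu\le C$.

Apply Lemma 4(c) with $v=F/h$, together with (2.1) and the bounds
$$|w(t+\xi)-w(t)|^2\le\xi^2\int_0^1w'(t+z\xi)^2dz,\qquad h_2^{p-1}(t)h(t+\xi)\le Ce^{2\varepsilon_0|\xi|}g(t+z\xi)^2,$$
the second valid for $0\le z\le1$. This gives $R\le C\int g^2w'^2dt\le C$.

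By (2.2), (2.1) and $|G'|\le C$,
$$P_1(|F|^p)-|V|^p\le\mathbb EB(F(t+\xi_1),F(t))\le C.$$
Since $W\in L^1(\mathbb R)$, (5.3) now gives
$$D-\int W|V|^pd\mu\le C.\tag{5.7}$$

We also have $V(t)\ge c\min_{|\tau|\le1}F(t+\tau)$. So $V^p\ge cL/Y_m$ on the interval $\mathcal I_L=\{2L\le\ell_{m+1}\le3L\}$. Since $\int_{\mathcal I_L}Y_m\,dt=L$,
$$\int_{\mathcal I_L}Y_m^2V^p\,dt\ge cL^2,\qquad\int_{\mathcal I_L}Y_{m+1}^{1+\theta}V^{p^*}dt\ge c.\tag{5.8}$$

**Localisation.** If $\sigma=0$, then $\varphi=f$ is supported in $B_{r_1}$ for large $L$. If $\sigma>0$, fix $\zeta\in C_c^\infty(B_{r_1})$ equal to $1$ near $0$. For large $L$, the function $\tilde\varphi=(1-\zeta)I_\sigma f$ satisfies
$$|\nabla^n\tilde\varphi(x)|\le C_n\|f\|_1(1+|x|)^{\sigma-N-n}\qquad(n\ge0).$$
A dyadic partition of unity writes
$$\tilde\varphi=\|f\|_1\sum_{i\ge0}2^{i(\sigma-N)}\phi_i(2^{-i}x),$$
where the $\phi_i$ are supported in a fixed ball and bounded in every $C^n$, uniformly in $i$ and $L$. Applying $(-\Delta)^{\sigma/2}$ term by term gives $\tilde\varphi=I_\sigma\tilde f$ with
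$$\|\tilde f\|_p\le C\|f\|_1\sum_{i\geq0}2^{-iN/p'}\le Ce^{-t_1N/p'}\|f\|_p .$$

The left side of (5.7) is a combination of three $p$-th powers of bounded seminorms of $f\in L^p$. Replacing $\varphi$ by $\zeta\varphi=I_\sigma(f-\tilde f)$ therefore changes it by at most
$$Ce^{-t_1N/p'}\|f\|_p^p\le Ce^{-t_1N/p'}t_2^{5/2}.$$

This tends to $0$, because $\log t_2=o(t_1)$. Indeed, for $m=0$ we have $t_2=4t_1$. For $m\ge1$, put $z=1+\log t_2$. Then $\ell_m(z)=4L$ and $\ell_m(t_1)=e^{L-1}$, so $z\le t_1$ for large $L$. Since $\ell_m(t)/t$ is nonincreasing, $z/t_1\le4Le^{1-L}\to0$.

**Conclusion.** We have constructed functions supported in $B_{r_1}$ that satisfy (5.7) and (5.8). For them, the deficit minus the first $m$ terms of the series stays bounded as $L\to\infty$. The $m$-th term tends to infinity, which proves assertion 1. The Sobolev integral over $\mathcal I_L$ stays bounded below while $\inf\mathcal I_L\to\infty$, which proves assertion 2. ∎
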